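\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\U{\mathbb U}\def\bbD{\mathbb D}
\def\F{\mathscr F}\def\M{\mathscr M}\def\E{\mathscr E}\def\K{\mathscr K}
\def\SB{\mathscr S}\def\A{\mathscr A}\def\1{\mathbf 1}
\def\a{\mathbf a}\def\cc{\mathbf c}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}\def\Dom{\operatorname{Dom}}\def\tr{\operatorname{tr}}

\begin{document}

\title{The Free Gross Ergodicity Theorem and the Spectral Gap\\ of the Biane-Gross-Malliavin Identification}
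\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross's ergodicity theorem says that the loop-group invariant functionals of Brownian motion on a compact simply connected Lie group are the functions of its endpoint. It underlies the Gross-Malliavin construction of the Segal-Bargmann-Hall transform. We prove its large-$N$ counterpart for the free unitary Brownian motion, at every time $t$. We also show that the associated gauge Laplacian has a spectral gap if and only if $t\neq4$. It follows that the two-parameter free unitary Segal-Bargmann transform is the free Segal-Bargmann transform restricted to the gauge-invariant vectors. We also obtain a free version of the Taylor isomorphism of Gross and Driver.
\end{abstract}

\tableofcontents

\section{Introduction}

The transform of Segal \cite{Segal} and Bargmann \cite{Bargmann} maps a Gaussian $L^2$ space unitarily onto a space of holomorphic functions. Hall's version for compact Lie groups \cite{Hall} grew out of a theorem about loop groups. Let $(g_r)_{0\le r\le t}$ be a Brownian motion on a compact, connected, simply connected Lie group. A loop $k$ of finite energy with $k_0=k_t=e$ acts on paths by $g_r\mapsto g_rk_r$ and leaves the endpoint fixed. Gross \cite{Gross93} proved that every invariant $L^2$ functional is a function of $g_t$. From this \emph{ergodicity theorem} he derived a Hermite expansion for the heat kernel measure, which Driver \cite{Driver} identified with the Taylor expansion of Hall's transform. Gross and Malliavin \cite{GM} then recovered the transform by restricting the infinite-dimensional Segal-Bargmann transform to the invariant functionals. In \cite{DH} this restriction becomes the gauge reduction of Yang-Mills theory on a cylinder.

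Biane \cite{Biane97b} carried the Gross-Malliavin picture over to free probability. The free Segal-Bargmann transform maps the space $L^2(u_t)$ of functions of the free unitary Brownian motion onto the space $L^2_{\rm hol}(b_t)$ of holomorphic functions of the free multiplicative Brownian motion. C\'ebron \cite{Cebron} and Driver, Hall and Kemp \cite{DHK} showed that the resulting map is the large-$N$ limit of Hall's transform on $\U(N)$. Ho \cite{Ho} extended the identification to two parameters. Later work has concentrated on the spectral theory of $b_t$; see \cite{DHK22,BCKP}, and \cite{HH} for the history.

In these papers the subspace $L^2(u_t)$ is prescribed. The theorem that singles it out in the classical theory has had no free counterpart. One cannot simply let $N\to\infty$ in Gross's theorem. It carries no estimate, and on $\U(N)$ it is false: the continuous branch of $\log\det g_t$ is invariant but is not a function of $g_t$.

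The quantitative form of ergodicity is a spectral gap, that is, a Poincar\'e inequality conditional on the endpoint. For classical loop spaces this question goes back to Gross \cite{Gross91}, who proved a logarithmic Sobolev inequality with an added potential. Eberle \cite{Eberle} found simply connected compact manifolds with no gap, and Chen, Li and Wu \cite{CLW} proved a gap over hyperbolic space; see also \cite{Aida14,Aida25}. In free probability the unconditional Poincar\'e inequality always holds, by an argument of Voiculescu recorded in \cite{Dab}. Its conditional version can fail \cite{Ito}. We know of no earlier result on either ergodicity or the gap for free loops. We settle both questions here.

Let $D_r$ be the derivation, with values in the tensor square, such that
\[
D_ru_{r'}=i\,\1_{r<r'}\,u_{r'}\otimes1 .
\]
It differentiates along $u_{r'}\mapsto u_{r'}e^{ih(r')}$, where $h$ is a step at time $r$. The loop condition $h(t)=0$ amounts to removing the mean in $r$. We therefore put
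\[
\partial_r=D_r-\frac1t\int_0^tD_{r'}\,dr',\qquad \E(F)=\int_0^t\|\partial_rF\|^2\,dr .
\]
The operator $\partial$ is closed on the $L^2$ space of the path $(u_r)_{r\le t}$ (Section \ref{sec:gauge}). The form $\E$ is the large-$N$ limit of Gross's Dirichlet form (Section \ref{sec:largeN}). Set
\[
\lambda(t)=\inf\{\E(F):F\in\Dom\partial,\ F\perp L^2(u_t),\ \|F\|=1\}.
\]
Our main result combines Theorems \ref{thm:gap} and \ref{thm:critical}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $t>0$, $\ker\partial=L^2(u_t)$.
\item For every $t\neq4$, $\lambda(t)>0$. Thus, for all $F\in\Dom\partial$,
\[
\|F-\tau(F\,|\,u_t)\|^2\le\lambda(t)^{-1}\E(F).
\]
\item $\lambda(4)=0$, and $\lambda(t)\le C|t-4|$ for $t$ near $4$.
\end{enumerate}
\end{theorem}

Time $4$ is when the two ends of the spectrum of $u_t$ meet at $-1$, the transition of Durhuus and Olesen \cite{DO}. The gap closes at that instant and opens again immediately afterwards. We do not determine the exact rate at which it closes.

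The theorem gives the Biane-Gross-Malliavin identification its classical meaning. The full statement is Theorem \ref{thm:BGM}.

\begin{theorem}
Let $s>\frac t2>0$. The free Segal-Bargmann transform $\SB_{s,t}$ intertwines the gauge derivatives of the semi-circular and elliptic systems. Their kernels are exactly $L^2(u_s)$ and $L^2_{\rm hol}(b_{s,t})$. The holomorphic gauge derivative has a spectral gap if and only if $s\ne4$.
\end{theorem}

As in Gross's work, ergodicity also yields a Taylor isomorphism. Theorem \ref{thm:taylor} identifies $L^2_{\rm hol}(b_t)$ with the space of \emph{all} formal power series at $1$ for which an explicit norm, built from Eulerian numbers, is finite.

A proof of Theorem \ref{thm:main} by martingales in $r$ would, for $t>4$, have to cross the singularity at $r=4$. We work instead along the length of words in the Fock space. The equation $\partial F=0$ is a family of nearest-neighbor constraints on the chaos kernels of $F$. Its basic solutions are matrix product states, as in the spin chains of \cite{FNW}. Multiplication by functions of $u_t$ preserves the constraints. It turns any vector of small energy into one whose left end looks like a single such state, and this forces a certain holomorphic function to have a pole. We exclude the pole by a bound that uses only finitely many of the constraints. The bound needs one zero of a transfer determinant to be simple, and that zero is multiple only when $t=4$.

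Section \ref{sec:prelim} collects the background, and Section \ref{sec:gauge} constructs the gauge derivative. Theorem \ref{thm:main} is proved in Section \ref{sec:gap}. Section \ref{sec:BGM} contains the applications to the transform and to $\U(N)$.

\section{Background and Preliminaries}\label{sec:prelim}

\subsection{The Fock Space}

The facts in this subsection are from \cite{BS}. Fix $t>0$ and let
\[
\F=\C\Omega\oplus\bigoplus_{n\ge1}L^2([0,t]^n).
\]
Inner products are linear in the first entry. We write $F=(f_0,f_1,\dots)$, call $n$ the \emph{length} of $f_n$, and abbreviate $f_n(r_1,\dots,r_n)$ to $F(r_1,\dots,r_n)$. A vector is \emph{finite} if it has finitely many nonzero components.

For real $\phi\in L^2([0,t])$, let $\ell(\phi)F=\phi\otimes F$ and $x(\phi)=\ell(\phi)+\ell(\phi)^*$. The $x(\phi)$ generate a von Neumann algebra $\M$, on which the vacuum state $\tau$ is a faithful trace. We identify $L^2(\M,\tau)$ with $\F$ through $F\mapsto F\Omega$, so that $\tau(F)=f_0$. Polynomials of degree at most $n$ in the $x(\phi)$ are dense in the vectors of length at most $n$. By Bo\.zejko's inequality, a vector of length $n$ belongs to $\M$ and satisfies
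\begin{equation}\label{eq:boz}
\|f_n\|_{\M}\le(n+1)\|f_n\|.
\end{equation}
The algebra $\M$ acts on $\F\otimes\F$ by $A(F\otimes G)B=AF\otimes GB$.

\subsection{Free Unitary Brownian Motion}

Let $x_r=x(\1_{[0,r]})$. The free unitary Brownian motion \cite{Biane97a} solves $du_r=iu_r\,dx_r-\frac12u_r\,dr$ with $u_0=1$. Iterating the equation gives
\begin{equation}\label{eq:u}
u_r=e^{-r/2}\sum_{n\ge0}i^n\1_{\{r_1<\dots<r_n<r\}}.
\end{equation}
Write $u=u_t$. Let $\nu_t$ be its law on the unit circle $\U$, and let $L^2(u)$ be the closed span of the $u^n$, $n\in\mathbb Z$. On the unit disk $\bbD$, put $\psi(w)=\sum_{n\ge1}\tau(u^n)w^n$ and $\chi_t=\psi/(1+\psi)$.

\begin{proposition}[{\cite{Biane97b}; see also \cite[Section 2.2]{Ho}}]
The function $\chi_t$ extends continuously to $\overline\bbD$, omits the value $1$ there, and satisfies
\[
\chi_t(w)\exp\Big(\frac t2\,\frac{1+\chi_t(w)}{1-\chi_t(w)}\Big)=w.
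\]
The measure $\nu_t$ is invariant under complex conjugation. Its density with respect to Haar measure is $\Re\frac{1+\chi_t}{1-\chi_t}$. Its support is a proper arc if $t<4$ and is $\U$ if $t\ge4$.
\end{proposition}

We use the continuous function $z_t(\omega)=i\psi(\bar\omega)$ on $\U$. In this coordinate the density of $\nu_t$ is $1+2\Im z_t$, and
\begin{equation}\label{eq:z}
\omega=g_t(z_t(\omega)),\quad\text{where }g_t(z)=\frac{z+i}{z}\,e^{itz-t/2};\qquad z_t(\bar\omega)=-\overline{z_t(\omega)}.
\end{equation}
Define
\[
\Theta(z)=\int_0^1\frac{d\sigma}{\sigma|z+i|^2+(1-\sigma)|z|^2}=\frac{\log|z+i|^2-\log|z|^2}{1+2\Im z},\qquad\kappa(z)=\frac t{\Theta(z)}.
\]
In the variable $1+i/z$, $\Theta$ is the function of \cite{DHK22} whose sublevel sets are Biane's domains $\Sigma_t$. The function $\kappa$ is continuous on $\C$, vanishes only at $0$ and $-i$, is real analytic elsewhere, and tends to infinity at infinity. We call $\xi$ \emph{regular} if $\kappa(\xi)=1$ and $\nabla\kappa(\xi)\ne0$.

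\begin{lemma}\label{lem:regular}
If $\omega\in\supp\nu_t$, then $\kappa(z_t(\omega))=1$. The point $z_t(\omega)$ is regular unless $t=4$ and $\omega=-1$.
\end{lemma}

\begin{proof}
Where the density is positive, taking moduli in \eqref{eq:z} gives $\Theta(z_t(\omega))=t$. Continuity extends this to the support.

Write $z+i/2=h+iy$. The integral formula shows that $\partial\Theta/\partial h\neq0$ when $h\ne0$. For $h=0$,
\begin{equation}\label{eq:axis}
\Theta=4\sum_{k\ge0}\frac{(2y)^{2k}}{2k+1}\quad(|y|<\tfrac12),\qquad
\Theta=4\sum_{k\ge0}\frac{(2y)^{-2k-2}}{2k+1}\quad(|y|>\tfrac12).
\end{equation}
So the only critical point is $-i/2$. There $\Theta=4$ and $g_t=-1$.
\end{proof}

\section{The Gauge Derivative}\label{sec:gauge}

Let $\a=(a_1,\dots,a_k)$ and $\cc=(c_1,\dots,c_m)$ be tuples in $[0,t]$. We write $a=a_k$ and $c=c_1$ for the two entries next to the cut in $\a\,|\,\cc$. If a tuple is empty, the corresponding entry is taken to be $0$.

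\begin{definition}
For $F\in\F$ and $k\ge0$, let
\begin{equation}\label{eq:D}
D^k_rF(\a\,|\,\cc)=F(\a,r,\cc)+i(\1_{a>r}-\1_{c>r})F(\a,\cc).
\end{equation}
Put $\bar D^k=\frac1t\int_0^tD^k_r\,dr$ and $\partial^k_r=D^k_r-\bar D^k$. The direct sums over $k$ are denoted $D$, $\bar D$ and $\partial$. The operators $D$ and $\partial$ take values in $L^2([0,t];\F\otimes\F)$ and have their maximal domains.
\end{definition}

The first term in \eqref{eq:D} is the free Malliavin gradient of \cite{BS}. The second rotates the noise after time $r$. Each $D^k$ is bounded, so $D$ and $\partial$ are closed. We often regard $D^k_rF(\a)$ as a vector in $\F$, with variable $\cc$. In particular $D^0_r=(\tau\otimes1)D_r$, and
\[
T:=\bar D^0
\]
is a bounded operator on $\F$.

Let $\phi_r=\phi\1_{(r,t]}$. Substitution in \eqref{eq:D} gives, for finite $F$,
\begin{equation}\label{eq:comm}
\begin{split}
D_r\ell(\phi)F&=(\ell(\phi)\otimes1)D_rF+\phi(r)\,\Omega\otimes F+i\phi_r\otimes F-i\Omega\otimes\ell(\phi_r)F,\\
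D_r\ell(\phi)^*F&=(\ell(\phi)^*\otimes1)D_rF-i\Omega\otimes\ell(\phi_r)^*F.
\end{split}
\end{equation}
Adding the two lines shows that $D_r$ is a derivation on polynomials, with
\begin{equation}\label{eq:Dx}
D_rx(\phi)=\phi(r)\,1\otimes1+i\big(x(\phi_r)\otimes1-1\otimes x(\phi_r)\big).
\end{equation}

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item The finite vectors are a core for $D$ and for $\partial$.
\item $D_ru_{r'}=i\1_{r<r'}\,u_{r'}\otimes1$. Left and right multiplication by $u_{r'}^{\pm1}$ preserve $\Dom D$ and obey the Leibniz rule.
\item If $F\in\Dom\partial$ and $\phi_1,\phi_2$ are bounded Borel functions, then
\[
\partial\big(\phi_1(u)F\phi_2(u)\big)=\phi_1(u)(\partial F)\phi_2(u).
\]
In particular, $\partial$ vanishes on $L^2(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Truncate $F$ at length $n$. The derivative is unchanged in total length less than $n$ and vanishes in total length greater than $n$. In total length $n$ its squared norm is at most $(n+1)t\|f_n\|^2$. This tends to $0$ along a subsequence, because $\sum\|f_n\|^2<\infty$.

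(2) Insert \eqref{eq:u} in \eqref{eq:D}. The two terms cancel when $\cc$ is nonempty, and they add up to $i\1_{r<r'}u_{r'}(\a)$ when $\cc$ is empty.

By \eqref{eq:boz}, the Leibniz rule extends from polynomials to finite vectors. The components of $u_{r'}^{\pm1}$ have norm at most $(t^n/n!)^{1/2}$. Their truncations therefore converge both in operator norm and in the graph norm of $D$. This gives the rule for products of $u_{r'}^{\pm1}$ with finite vectors. Since $D_ru_{r'}$ is an elementary tensor of bounded operators, (1) extends the rule for $u_{r'}$ to $\Dom D$. Applying it to $u_{r'}u_{r'}^{-1}=1$ gives $D_ru_{r'}^{-1}=-i\1_{r<r'}1\otimes u_{r'}^{-1}$, and the same extension then applies to $u_{r'}^{-1}$.

(3) The tensors $D_ru^{\pm1}$ do not depend on $r$. By (1) and (2), the graph of $\partial$ is invariant under left and right multiplication by $u^{\pm1}$. A closed subspace that reduces a unitary is invariant under its bounded Borel functions.
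\end{proof}

The next identity compares two adjacent cuts.

\begin{lemma}\label{lem:twocuts}
For $k\ge1$ and almost all $\a,r,r'$, with $r\vee r'=\max(r,r')$,
\[
D^{k+1}_{r'}F(\a,r)+i\1_{a>r}D^k_{r'}F(\a)=D^0_{r'}\big[D^k_rF(\a)\big]+iD^k_{r\vee r'}F(\a).
\]
\end{lemma}

\begin{proof}
Evaluate at $\cc$ and expand by \eqref{eq:D}. The left side minus the first term on the right is
\[
i\1_{r>r'}F(\a,r,\cc)+i\1_{r'>r}F(\a,r',\cc)-(\1_{a>r}\1_{a>r'}-\1_{c>r}\1_{c>r'})F(\a,\cc).
\]
This equals $iD^k_{r\vee r'}F(\a\,|\,\cc)$.
\end{proof}

Large powers of $u$ make the left end of any vector predictable.

\begin{lemma}\label{lem:powers}
For every $F\in\F$, we have $D^0(u^nF)-z_t(u)u^nF\to0$ in $L^2([0,t];\F)$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
The operators involved are uniformly bounded, so we may take $F$ finite. The Leibniz rule gives
\[
D^0_r(u^nF)=\Big(i\sum_{j=1}^n\tau(u^j)u^{-j}\Big)u^nF+(\tau\otimes1)(u^nD_rF).
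\]
Since $\nu_t$ has a bounded density, the sum in parentheses converges to $z_t(u)$ in $L^2$. This handles the first term, as $F\in\M$. The second term tends to $0$ on elementary tensors by the Riemann-Lebesgue lemma, and hence in general.
\end{proof}

\section{The Spectral Gap}\label{sec:gap}

\subsection{The Transfer Kernel}

For $z\in\C$, let
\[
K_z(a,r)=z+i\1_{a<r},\qquad\Lambda_z=\sum_{n\ge1}\prod_{j=1}^{n-1}K_z(r_j,r_{j+1}).
\]
Here $\Lambda_z$ is a formal vector whose component of length one is the constant $1$. Checking the cases $a<c$ and $a>c$ shows that, almost everywhere and also for $c=0$,
\begin{equation}\label{eq:KK}
K_z(a,r)K_z(r,c)+i(\1_{a>r}-\1_{c>r})K_z(a,c)=z(z+i).
\end{equation}
For $G=(g_n)\in\F$, the components of $E=D^0G-zG$ are
\begin{equation}\label{eq:rec}
E_r(\emptyset)=g_1(r)-zg_0,\qquad E_r(\cc)=G(r,\cc)-K_z(r,c)G(\cc)\quad(\cc\neq\emptyset).
\end{equation}

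For $z\ne0,-i$, put $e_z(r)=|(z+i)/z|^{2r/t}$. Direct integration gives
\begin{equation}\label{eq:perron}
\int_0^t|K_z(a,r)|^2e_z(a)\,da=\kappa(z)e_z(r).
\end{equation}
If $\kappa(z)=1$, then $e_z(r)=e^{(1+2\Im z)r}$. By \eqref{eq:perron}, $\Lambda_z\in\F$ exactly when $\kappa(z)<1$. In that case $\|\Lambda_z\|^2\le C/(1-\kappa(z))$, with $C$ locally bounded on $\C\setminus\{0,-i\}$.

Finally, define
\[
\gamma(\xi,z)=1+i\bar\xi-iz,\qquad\Delta(\xi,z)=1-\bar\xi z\int_0^te^{\gamma(\xi,z)r}\,dr.
\]
Note that $\overline{\Delta(\xi,z)}=\Delta(z,\xi)$. With $\gamma=\gamma(\xi,z)$, we have
\begin{equation}\label{eq:transfer}
\overline{K_\xi(a,r)}K_z(a,r)=\bar\xi z+\gamma\1_{a<r},\qquad
\int_0^t\overline{K_\xi(a,r)}K_z(a,r)e^{\gamma a}\,da=e^{\gamma r}-\Delta(\xi,z).
\end{equation}

\begin{lemma}\label{lem:zeros}
Let $\kappa(\xi)=1$. The only zero of $\Delta(\xi,\cdot)$ in $\{\kappa\le1\}$ is $\xi$. It is simple if and only if $\xi$ is regular.
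\end{lemma}

\begin{proof}
We have
\[
\Delta(z,z)=|z|^2\int_t^{\Theta(z)}e^{(1+2\Im z)r}\,dr.
\]
This vanishes at $\xi$. Since $\Delta$ is antiholomorphic in its first argument, the derivative of $\Delta(\xi,\cdot)$ at $\xi$ is the Wirtinger derivative of this real function. It is nonzero exactly when $\nabla\Theta(\xi)\ne0$.

Suppose $\Delta(\xi,z)=0$ and $\kappa(z)\le1$. Then $g(r)=e^{\gamma r}$ is fixed by the integral operator in \eqref{eq:transfer}. Taking $r=0$ and $r=t$ shows that $z\ne0,-i$. Let $q=(e_\xi e_z)^{1/2}$ and $M=\max|g|/q$. By Cauchy-Schwarz and \eqref{eq:perron},
\[
|g(r)|\le\int_0^t|K_\xi K_z|(a,r)\,|g(a)|\,da\le M\int_0^t|K_\xi K_z|(a,r)\,q(a)\,da\le Mq(r).
\]
Equality holds at a maximum point. This forces $|g|=Mq$ everywhere, so equality holds for every $r$. Fix $r\in(0,t)$ and compare the integrands on the two sides of $a=r$. Equality in the triangle inequality shows that $(z+i)/z$ and $(\xi+i)/\xi$ have the same argument. Equality in Cauchy-Schwarz shows that they have the same modulus. Hence $z=\xi$.
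\end{proof}

The remaining zeros will be removed with the following estimate.

\begin{lemma}\label{lem:outside}
If $z$ ranges over a compact subset of $\{\kappa>1\}$, then
\[
\|G\|\le C\big(\|(T-z)G\|+\|\partial^0G\|\big)\qquad(G\in\F).
\]
\end{lemma}

\begin{proof}
The right side controls $E=D^0G-zG$. On vectors of positive length, use the equivalent norm $\|\cdot\|'$ with weight $e_z(r_1)$. Let $G_{\ge n}$ be the part of $G$ of length at least $n$. By \eqref{eq:rec} and \eqref{eq:perron},
\[
\|G_{\ge1}\|'\ge\|G_{\ge2}\|'\ge\kappa(z)^{1/2}\|G_{\ge1}\|'-C\|E\|.
\]
Thus $\|G_{\ge1}\|\le C\|E\|$. The first identity in \eqref{eq:rec} then bounds $g_0$.
\end{proof}

\subsection{The Flux}

Let $\F_+=\F\ominus\C\Omega$. For $\xi\ne0,-i$, give $\F_+$ the equivalent inner product $\langle\cdot,\cdot\rangle_\xi$ with weight $1/e_\xi(r_1)$. Define $Q=Q_\xi$ on $\F_+$ by contracting the first variable:
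\[
(QY)(r,\cc)=\int_0^t\overline{K_\xi(a,r)}\,Y(a,r,\cc)\,da .
\]
Its adjoint for $\langle\cdot,\cdot\rangle_\xi$ is
\begin{equation}\label{eq:Qstar}
(Q^*G)(a,r,\cc)=e_\xi(a)K_\xi(a,r)\,G(r,\cc)/e_\xi(r).
\end{equation}
By \eqref{eq:perron}, $QQ^*=\kappa(\xi)$.

We let $Q$ also act on the first factor of $\F_+\otimes\K$, for any Hilbert space $\K$. A vector $G\in\F\otimes\K$ is called finite if it is finite in the first factor, and $G_+$ denotes its part of positive length there. This applies to $G=\partial F$, with first factor $\a$ and $\K=L^2([0,t];\F)$.

\begin{definition}
Let $\kappa(\xi)=1$ and let $G$ be finite. Put $Y=\sum_{m\ge0}Q^mG_+$, which is a finite sum. The \emph{flux} of $G$ at $\xi$ is
\[
\Phi_\xi(G)=\|(1-Q^*Q)Y\|_\xi^2 .
\]
It is the squared distance from $Y$ to the range of the isometry $Q^*$.
\end{definition}

\begin{lemma}\label{lem:flux}
Let $Y_k$ be the component of $Y$ of length $k$.
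\begin{enumerate}
\item $\Phi_\xi(G)=2\Re\langle G_+,Y\rangle_\xi-\|G_+\|_\xi^2$.
\item $\|Y_1\|_\xi^2\le\Phi_\xi(G)$, and $\|Y_k\|_\xi\le k\big(\Phi_\xi(G)^{1/2}+\|G_+\|_\xi\big)$.
\item If $G=F\in\F$, then $\int_0^tY_1=\langle F,\Lambda_\xi\rangle$. For $k\ge1$, $\partial^kY$ is the component of length $k$ of $\sum_mQ^m(\partial F)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi_\xi(G)=\|Y\|_\xi^2-\|QY\|_\xi^2$ and $QY=Y-G_+$. This gives (1).

The projection $1-Q^*Q$ preserves length and is the identity in length one. Together with
\[
Y_{k+1}=(1-Q^*Q)Y_{k+1}+Q^*(Y_k-G_k),
\]
this gives (2).

The first claim in (3) follows from the definition of $\Lambda_\xi$. For the second, \eqref{eq:D} shows that
\begin{equation}\label{eq:DQ}
D^k_rQ=(Q\otimes1)D^{k+1}_r\qquad(k\ge1).
\end{equation}
The same then holds for $\bar D^k$ and $\partial^k_r$, and the claim follows.
\end{proof}

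\subsection{The Flux Estimate}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:flux}
Let $J$ be a compact set of regular points. There is a constant $C$ such that, for all $\xi\in J$ and all finite $F$,
\[
\Phi_\xi(F)\le C\big(\|F\|^2+\E(F)+\Phi_\xi(\partial F)+|\langle F,\Lambda_\xi\rangle|^2\big).
\]
\end{proposition}

\begin{proof}
Write $K=K_\xi$, $e=e_\xi$ and $Y=\sum_mQ^mF_+$. Put
\[
\varepsilon^2=\|F\|^2+\E(F)+\Phi_\xi(\partial F).
\]
The notation $A\approx B$ means $\|A-B\|\le C\varepsilon$, where the norm is the $L^2$ norm in all free variables and $C$ is independent of $F$ and of $\xi\in J$. By Lemma \ref{lem:flux}(2) and (3),
\begin{equation}\label{eq:small}
\partial^kY\approx0\qquad\text{for each fixed }k\ge1.
\end{equation}
Only boundedly many values of $k$ will be used. Put $W_k=\bar D^kY$, an $\F$-valued function of $\a\in[0,t]^k$.

\medskip\noindent\emph{Step 1: adjacent cuts.}
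Apply Lemma \ref{lem:twocuts} to $Y$. By \eqref{eq:small} and the boundedness of $D^0$,
\[
W_{k+1}(\a,r)\approx(D^0_{r'}+i\1_{a<r})W_k(\a).
\]
The left side does not depend on $r'$. Separating the mean in $r'$, we get
\begin{equation}\label{eq:W}
\partial^0W_k\approx0,\qquad W_{k+1}(\a,r)\approx(T+i\1_{a<r})W_k(\a).
\end{equation}
Apply the bounded operator $\partial^0T^{j-1}$ to the second relation. Induction on $j$ gives
\begin{equation}\label{eq:dTW}
\partial^0T^jW_k\approx0\qquad\text{for fixed }j\ge0,\ k\ge1.
\end{equation}

\medskip\noindent\emph{Step 2: the transfer equation.}
Apply $\bar D^1$ to $Y=F_++QY$. Since $\bar D^1$ is bounded, $\bar D^1F_+\approx0$. By \eqref{eq:DQ}, \eqref{eq:W} and \eqref{eq:transfer},
\[
W_1(r)\approx\int_0^t\overline{K(a,r)}\,W_2(a,r)\,da\approx V+\gamma(\xi,T)\int_0^rW_1(a)\,da,
\]
where $V=\bar\xi\,T\int_0^tW_1(a)\,da\in\F$. This Volterra equation has a bounded operator as its coefficient, so
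\begin{equation}\label{eq:W1}
W_1(r)\approx e^{r\gamma(\xi,T)}V.
\end{equation}
Substituting \eqref{eq:W1} in the definition of $V$ yields
\begin{equation}\label{eq:DeltaV}
\Delta(\xi,T)V\approx0.
\end{equation}

\medskip\noindent\emph{Step 3: removing the other zeros.}
Fix $R>\|T\|+2$ with $J\subset\{|z|<R\}$. Factor out the zeros in this disk:
\[
\Delta(\xi,z)=q(z)\,(z-\xi)\prod_{j=1}^d(z-z_j).
\]
Since $\Delta(\xi,0)=1$, Jensen's formula bounds $d$ uniformly for $\xi\in J$. The function $q$ is uniformly bounded on $|z|\le R+1$, by the maximum principle. It has no zero in $|z|<R$, and $|q(0)|\ge R^{-d-1}$. By Harnack's inequality it is uniformly bounded below on $|z|\le R-1$. Hence $q(T)^{-1}$ is uniformly bounded.

By Lemma \ref{lem:zeros}, the continuous function $\Delta(\xi,z)/(z-\xi)$ has no zero on the compact set $J\times\{\kappa\le1\}$. This is where regularity is used. It follows that $\kappa(z_j)\ge1+\delta$ for some $\delta>0$ independent of $\xi$.

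Put $G_d=(T-\xi)V$ and $G_{j-1}=(T-z_j)G_j$. By \eqref{eq:DeltaV}, $G_0\approx0$. By \eqref{eq:dTW}, $\partial^0G_j\approx0$ for every $j$. Lemma \ref{lem:outside} now gives $G_1\approx0,\dots,G_d\approx0$ in turn. Thus $(T-\xi)V\approx0$.

The operator $e^{r\gamma(\xi,T)}-e^{r\gamma(\xi,\xi)}$ is a uniformly bounded operator times $T-\xi$. Also $e^{r\gamma(\xi,\xi)}=e(r)$. So \eqref{eq:W1} becomes
\begin{equation}\label{eq:W1final}
W_1(r)\approx e(r)V.
\end{equation}

\medskip\noindent\emph{Step 4: the first variable of $Y$.}
By \eqref{eq:D}, \eqref{eq:small} and \eqref{eq:W1final},
\[
Y(a,r,\cc)+i(\1_{a>r}-\1_{c>r})Y(a,\cc)\approx e(a)V(\cc).
\]
Multiply by $\overline{K(a,r)}$, integrate in $a$, and use $QY\approx Y$. We obtain
\begin{equation}\label{eq:Mc}
\big(M_cY(\cdot,\cc)\big)(r)\approx V(\cc)\int_0^t\overline{K(a,r)}e(a)\,da,
\end{equation}
where
\[
(M_cg)(r)=g(r)+i\int_0^t\overline{K(a,r)}(\1_{a>r}-\1_{c>r})g(a)\,da .
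\]
For $r<c$ the integral runs over $a<r$, and for $r>c$ it runs over $a>r$. Thus $M_c-1$ is a direct sum of Volterra operators on $[0,c]$ and $[c,t]$ with bounded kernels. Consequently $M_c^{-1}$ is bounded on $L^2([0,t])$, uniformly in $c\in[0,t]$ and $\xi\in J$.

Multiply \eqref{eq:KK} by $\overline{K(a,r)}e(a)$ and integrate in $a$. By \eqref{eq:perron},
\[
M_c\big[e\,K(\cdot,c)\big](r)=\xi(\xi+i)\int_0^t\overline{K(a,r)}e(a)\,da .
\]
Comparison with \eqref{eq:Mc} gives
\[
Y(r,\cc)\approx\frac{e(r)K(r,c)V(\cc)}{\xi(\xi+i)}.
\]
For nonempty $\cc$, the right side lies in the range of $Q^*$, by \eqref{eq:Qstar}. For empty $\cc$, it is a constant multiple of the positive function $e$. Therefore
\[
\Phi_\xi(F)^{1/2}\le C(\varepsilon+\|Y_1\|),\qquad\|Y_1\|\le C\Big(\varepsilon+\Big|\int_0^tY_1\Big|\Big).
\]
Lemma \ref{lem:flux}(3) completes the proof.
\end{proof}

\subsection{Ergodicity and the Gap}

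Fix $\omega_0\in\supp\nu_t$ such that $z_0=z_t(\omega_0)$ is regular. Near $z_0$, the set $\{\kappa=1\}$ is an analytic arc. We can therefore choose a conformal map $\varphi$, defined near $\overline\bbD$, with the following properties:
\begin{itemize}
\item $\varphi(0)=z_0$, and $\varphi([-1,1])$ consists of regular points;
\item for nonreal $p\in\overline\bbD$, the ratio $(1-\kappa(\varphi(p)))/\Im p$ lies between two positive constants;
\item $\varphi(\overline\bbD)$ avoids $0$ and $-i$.
\end{itemize}
Let $\bbD_+$ be the upper half of $\bbD$.

\begin{lemma}\label{lem:Lambda}
$\Lambda_{\varphi(p)}\in L^2(u)$ for all $p\in\bbD_+$.
\end{lemma}

\begin{proof}
Let $w\in\bbD$, $R=(1-wu)^{-1}$ and $z=i\psi(w)$. Then $D_rR=iwuR\otimes R$, so $D^0_rR=zR$. By \eqref{eq:rec}, $R=\tau(R)(\Omega+z\Lambda_z)$. If $z\neq0$, it follows that $\Lambda_z\in L^2(u)$, and in particular $\kappa(z)<1$. For $w$ near $\bar\omega_0$, these points $z$ fill a nonempty open subset of $\varphi(\bbD_+)$. The claim follows by analytic continuation.
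\end{proof}

For $G\in\F\otimes\K$ and $p\in\bbD_+$, let $Y=(1-Q_{\varphi(p)})^{-1}G_+$. Define
\[
h_G(p)=\int_0^t\exp\Big(-r\big[1+i\overline{\varphi(\bar p)}-i\varphi(p)\big]\Big)\,\langle G_+(r),Y(r)\rangle\,dr,
\]
where $G_+(r)$ and $Y(r)$ are obtained by setting the first variable equal to $r$. Since $Q_\xi$ is antiholomorphic in $\xi$, the function $h_G$ is holomorphic. Since $QQ^*=\kappa$, the map $G\mapsto h_G(p)$ is a bounded quadratic form, with
\begin{equation}\label{eq:hbound}
|h_G(p)|\le C\|G\|^2/\Im p .
\end{equation}

\begin{proposition}\label{prop:h}
There is a constant $C$ such that, if $F\in\Dom\partial$ and $F\perp L^2(u)$, then
\[
|\Re h_F(p)|\le C\|F\|^2+C\,\E(F)/\Im p\qquad(p\in\bbD_+,\ |p|\le\tfrac12).
\]
\end{proposition}

\begin{proof}
Let $G$ be finite. Then $h_G$ is holomorphic near $\overline\bbD$. For real $q$ we have $h_G(q)=\langle G_+,Y\rangle_{\varphi(q)}$.

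Let $\mu_p$ be the harmonic measure of $\bbD_+$ at $p$. By reflection, its density at a point $q$ of the semicircle is at most $C\Im q$, uniformly for $|p|\le\frac12$. So \eqref{eq:hbound} and Lemma \ref{lem:flux}(1) give
\begin{equation}\label{eq:poisson}
2\Re h_G(p)=\int_{-1}^1\Phi_{\varphi(q)}(G)\,\mu_p(dq)+O(\|G\|^2),
\end{equation}
uniformly for such $p$. In particular,
\begin{equation}\label{eq:kato}
\int_{-1}^1\Phi_{\varphi(q)}(G)\,\mu_p(dq)\le C\|G\|^2/\Im p .
\end{equation}

Put $LF(q)=\langle\Lambda_{\varphi(q)},F\rangle$. For finite $F$, integrate Proposition \ref{prop:flux} against $\mu_p$. Use \eqref{eq:poisson} for $F$ and \eqref{eq:kato} for $\partial F$. This gives
\begin{equation}\label{eq:almost}
|\Re h_F(p)|\le C\|F\|^2+C\,\frac{\E(F)}{\Im p}+C\int_{\partial\bbD_+}|LF|^2\,d\mu_p .
\end{equation}

For fixed $p$, the last integral is the square of a norm on the Hardy space $H^2(\bbD_+)$. It is at most $C_p\|F\|^2$. On the diameter this follows from Lemma \ref{lem:flux}(2), (3) and \eqref{eq:kato}. On the semicircle it follows from $\|\Lambda_{\varphi(q)}\|^2\le C/\Im q$. Thus $L$ extends to a bounded map $\F\to H^2(\bbD_+)$. Point evaluations are continuous, so the extension is given by the same formula in $\bbD_+$.

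If $F\perp L^2(u)$, then $LF=0$ by Lemma \ref{lem:Lambda}. Approximate $F$ by finite vectors in the graph norm of $\partial$, and pass to the limit in \eqref{eq:almost}.
\end{proof}

\begin{theorem}\label{thm:gap}
For every $t>0$, $\ker\partial=L^2(u)$. If $t\ne4$, then $\lambda(t)>0$.
\end{theorem}

\begin{proof}
Suppose that one of the assertions fails. We first find a point $\omega_0\in\supp\nu_t$ with $z_0=z_t(\omega_0)$ regular, arcs $I_j$ shrinking to $\omega_0$, and unit vectors $F_j$ such that
\begin{equation}\label{eq:weyl}
F_j\perp L^2(u),\qquad F_j=\1_{I_j}(u)F_j,\qquad\E(F_j)\to0.
\end{equation}

Suppose $t\ne4$ and $\lambda(t)=0$. Take a unit vector $F\perp L^2(u)$ with $\E(F)<1/j$, and partition $\U$ into arcs of length less than $1/j$. By Proposition \ref{prop:basic}(3), both $\|F\|^2$ and $\E(F)$ are additive over the pieces $\1_I(u)F$. So some nonzero piece has energy less than $1/j$ after normalization. Along a subsequence the chosen arcs converge to a point of $\supp\nu_t$, and Lemma \ref{lem:regular} applies.

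Suppose instead that $0\ne F\in\ker\partial$ is orthogonal to $L^2(u)$. The spectral measure of $F$ for left multiplication by $u$ is absolutely continuous with respect to $\nu_t$. Its support therefore contains a point $\omega_0\ne-1$. We normalize $\1_{I_j}(u)F$ for arcs $I_j$ shrinking to that point.

The conditions \eqref{eq:weyl} are unaffected if $F_j$ is replaced by $u^{n_j}F_j$. By Lemma \ref{lem:powers} and the continuity of $z_t$, we can choose $n_j$ so that
\[
D^0F_j-z_0F_j\to0.
\]
Note also that $\tau(F_j)=0$.

Fix $p\in\bbD_+$ with $|p|\le\frac12$, and let $\xi=\varphi(p)$. By Lemma \ref{lem:zeros}, $\Delta(\xi,z_0)=\overline{\Delta(z_0,\xi)}\ne0$. Put $g(r)=e^{\gamma(\xi,z_0)r}/\Delta(\xi,z_0)$. By \eqref{eq:rec} and \eqref{eq:transfer},
\[
(1-Q_\xi)\big(g(r_1)F_j\big)-F_j\to0 .
\]
Hence $(1-Q_\xi)^{-1}F_j-g(r_1)F_j\to0$, and so
\[
h_{F_j}(p)=\frac1{\Delta(z_0,\varphi(p))}\int_0^t\exp\Big(ir\big[\bar z_0-\overline{\varphi(\bar p)}\big]\Big)\|F_j(r)\|^2\,dr+o(1)
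\]
as $j\to\infty$. The integral is $1+O(|p|)$, uniformly in $j$. The denominator has a simple zero at $p=0$. Thus there are constants $\alpha\ne0$ and $C$, independent of $p$, with
\[
\limsup_{j\to\infty}\big|h_{F_j}(p)-\alpha/p\big|\le C .
\]
Since $\E(F_j)\to0$, Proposition \ref{prop:h} shows that $\Re(\alpha/p)$ is bounded on $\{p\in\bbD_+:|p|\le\frac12\}$. This is impossible.
\end{proof}

\subsection{Limiting Behavior as $t\to4$}

\begin{theorem}\label{thm:critical}
$\lambda(4)=0$, and $\lambda(t)\le C|t-4|$ for $t$ near $4$.
\end{theorem}

\begin{proof}
Constants in this proof are uniform for $3\le t\le5$. Let $v=x_t$, and write $\tau(v\,|\,u)=m(u)$.

We first identify $m$. By \eqref{eq:D}, $tT$ is the sum of $\ell(\1_{[0,t]})^*$ and a skew-adjoint multiplication operator. So $v=t(T+T^*)$. For bounded $\phi$ and $F_n=u^n\phi(u)$, Lemma \ref{lem:powers} gives
\[
\int m|\phi|^2\,d\nu_t=\langle vF_n,F_n\rangle\longrightarrow2t\int(\Re z_t)|\phi|^2\,d\nu_t .
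\]
Hence $m=2t\Re z_t$, a continuous function.

Assume $\lambda=\lambda(t)>0$. Let $\phi_1,\phi_2$ be smooth real functions on $\U$ with disjoint supports. Put $F=\phi_1(u)v\phi_2(u)$ and $P=\int\phi_1^2\,d\nu_t\int\phi_2^2\,d\nu_t$. Then $F\perp L^2(u)$. By \eqref{eq:Dx}, $D_rv$ is a sum of three elementary tensors of uniformly bounded operators. So Proposition \ref{prop:basic}(3) gives $\E(F)\le CP$, and therefore $\|F\|^2\le CP/\lambda$.

We can also compute this norm. By \eqref{eq:D}, $\tau(vG)=t(\tau\otimes\tau)\bar DG$. For smooth $\phi$, the tensor $\bar D\phi(u)$ is the function
\[
i\omega\,\frac{\phi(\omega)-\phi(\omega')}{\omega-\omega'}
\]
of the pair $(u\otimes1,1\otimes u)$. This holds for powers of $u$ by Proposition \ref{prop:basic}(2), and in general by summing the Fourier series. Take $G=\phi_1(u)^2v\phi_2(u)^2$. The Leibniz rule and the disjointness of the supports give
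\[
\|F\|^2=-t\iint\phi_1(\omega)^2\phi_2(\omega')^2\,\frac{i\omega\,(m(\omega)-m(\omega'))}{\omega-\omega'}\,\nu_t(d\omega)\,\nu_t(d\omega')+O(P).
\]
The term $O(P)$ comes from $\bar Dv$. Concentrating $\phi_1$ and $\phi_2$ at two points, we obtain
\begin{equation}\label{eq:lip}
|m(\omega)-m(\omega')|\le C(1+\lambda^{-1})|\omega-\omega'|\qquad(\omega,\omega'\in\supp\nu_t).
\end{equation}

Take a nonreal $\omega\in\supp\nu_t$ and $\omega'=\bar\omega$. Put $\zeta=z_t(\omega)+i/2$, and suppose $|\zeta|\le\frac14$. By \eqref{eq:z}, $z_t(\omega)$ and $z_t(\bar\omega)$ are joined by a horizontal segment of length $2|\Re\zeta|$. Moreover $|m(\omega)-m(\bar\omega)|=4t|\Re\zeta|$. Since
\[
\frac{g_t'(z)}{g_t(z)}=i\Big(t-\frac1{(z+i/2)^2+1/4}\Big),
\]
we have $0<|\omega-\bar\omega|\le C|\Re\zeta|\,(|t-4|+|\zeta|^2)$. So \eqref{eq:lip} implies
\begin{equation}\label{eq:crit}
1\le C(1+\lambda^{-1})(|t-4|+|\zeta|^2).
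\end{equation}

If $t<4$, let $\omega$ be an endpoint of $\supp\nu_t$. The density vanishes there, so $\zeta$ is real, and $\Theta=t$ gives $\zeta^2=1/t-1/4$.

If $t\ge4$, let $\omega\to-1$. Since $\chi_t(-1)\in[-1,0)$, the limit of $\zeta$ is $iy$ with $0\le y<\frac12$. By \eqref{eq:axis}, $t\ge4+\frac{16}3y^2$.

In both cases $|\zeta|^2\le C|t-4|$ in the limit. For $t$ near $4$, \eqref{eq:crit} becomes $1\le C(1+\lambda^{-1})|t-4|$. This is impossible at $t=4$, and it gives $\lambda\le C|t-4|$ for the other $t$ near $4$.
\end{proof}

\section{The Biane-Gross-Malliavin Theorem}\label{sec:BGM}

\subsection{The Two-Parameter Transform}

Let $s>\frac t2>0$. In this subsection the time interval is $[0,s]$. Let $x$ and $y$ be freely independent semi-circular systems over $L^2([0,s])$, and put
\[
Z(\phi)=\sqrt{1-\tfrac t{2s}}\;x(\phi)+i\sqrt{\tfrac t{2s}}\;y(\phi).
\]
Up to a rescaling of time, this is the elliptic system of \cite[Section 5]{Ho}. Let $L^2_{\rm hol}(Z)$ be the completion of the polynomials in the $Z(\phi)$. Let $b_{s,t}$ be the value at time $s$ of the solution of
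\[
db=ib\,dZ-\tfrac12(1-t/s)\,b\,dr,\qquad b_0=1.
\]
We write $L^2_{\rm hol}(b_{s,t})$ for the closed span of its integer powers.

We use two facts from \cite[Section 5]{Ho}, which are due to Biane \cite{Biane97b} when $s=t$.
\begin{itemize}
\item The free Segal-Bargmann transform $\SB_{s,t}:\F\to L^2_{\rm hol}(Z)$ is unitary and sends $\Omega$ to $1$. It carries $\ell(\phi)+(1-t/s)\ell(\phi)^*$ to left multiplication by $Z(\phi)$.
\item It maps $L^2(u_s)$ onto $L^2_{\rm hol}(b_{s,t})$.
\end{itemize}

Define the derivation $D^{\rm hol}_r$ on polynomials in the $Z(\phi)$ by \eqref{eq:Dx}, with $x$ replaced by $Z$. Let $\partial^{\rm hol}$ be the closure of $D^{\rm hol}$ minus its mean in $r$.

\begin{theorem}\label{thm:BGM}
The operator $\partial^{\rm hol}$ is well defined, and
\[
\partial^{\rm hol}\,\SB_{s,t}=(\SB_{s,t}\otimes\SB_{s,t})\,\partial .
\]
We have $\ker\partial=L^2(u_s)$ and $\ker\partial^{\rm hol}=L^2_{\rm hol}(b_{s,t})$. The spectral gap of $(\partial^{\rm hol})^*\partial^{\rm hol}$ is $\lambda(s)$, which is positive if and only if $s\ne4$.
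\end{theorem}

\begin{proof}
Add $1-t/s$ times the second line of \eqref{eq:comm} to the first. The result says that $(\SB_{s,t}\otimes\SB_{s,t})D_r\SB_{s,t}^{-1}$ satisfies the Leibniz rule that defines $D_r^{\rm hol}$. Polynomials of degree at most $n$ correspond to a dense set of vectors of length at most $n$. By Proposition \ref{prop:basic}(1), they form a core. This proves the intertwining relation, and Theorem \ref{thm:main} gives the rest.
\end{proof}

\subsection{The Taylor Isomorphism}

Now let $s=t$ and $b=b_{t,t}$. Let $E(n,j)$ be the Eulerian number, which counts the permutations of $n$ letters with $j$ ascents. For a formal power series $f=\sum_{k\ge0}\alpha_k(w-1)^k$, put
\[
\|f\|_t^2=|\alpha_0|^2+\sum_{n\ge1}\frac{t^n}{n!}\sum_{j=0}^{n-1}E(n,j)\,\Big|\sum_{m=0}^j\binom jm\alpha_{n-m}\Big|^2 .
\]

\begin{theorem}\label{thm:taylor}
For every $t>0$, Taylor expansion of Laurent polynomials at $1$ extends to a unitary map from $L^2_{\rm hol}(b)$ onto the space of all formal series with $\|f\|_t<\infty$.
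\end{theorem}

\begin{proof}
Identify $L^2_{\rm hol}(Z)$ with $\F$. Since $s=t$, multiplication is concatenation, and $b=\sum_ni^n\1_{\{r_1<\dots<r_n\}}$. The vector $(b-1)^k$ has no component of length less than $k$. So $f(b)$ is defined as a formal vector for every formal series $f$. For Laurent polynomials this agrees with the usual meaning, by uniqueness of formal inverses.

Expanding the products in $\Lambda_z$ shows that the coefficient of $z^k$ is $((b-1)/i)^{k+1}$. At a point $(r_1,\dots,r_n)$ with $j$ ascents, $\Lambda_z$ equals $(z+i)^jz^{n-1-j}$. Hence $f(b)$ takes the value $i^n\sum_m\binom jm\alpha_{n-m}$ there. These points occupy volume $t^nE(n,j)/n!$, so $\|f(b)\|=\|f\|_t$.

It remains to prove that the map is onto. Let $\|f\|_t<\infty$. Each graded component of $\partial f(b)$ involves only finitely many powers $(b-1)^k$, and $\partial$ annihilates all of them. Thus $f(b)\in\ker\partial$. By Theorem \ref{thm:BGM}, $f(b)\in L^2_{\rm hol}(b)$.
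\end{proof}

\begin{remark}
For $t\ne4$, Biane \cite{Biane97b} identifies $L^2_{\rm hol}(b)$ with a reproducing kernel Hilbert space $\A_t$ of holomorphic functions on a domain $\Sigma_t\ni1$. Theorem \ref{thm:taylor} thus describes $\A_t$ and its norm by Taylor coefficients alone. Every formal series of finite norm converges and continues to all of $\Sigma_t$. The continuation is single-valued even for $t>4$, when $\Sigma_t$ is an annulus.
\end{remark}

\subsection{The Large-$N$ Limit}\label{sec:largeN}

Let $(U_r)_{r\le t}$ be Brownian motion on $\U(N)$ for the inner product $N\operatorname{Tr}(X^*Y)$. Write $\|A\|^2=\tr A^*A$, where $\tr$ is the normalized trace. Let $P$ be a noncommutative Laurent polynomial in the values of a path at finitely many times. Gross's form is
\[
\E_N(P)=\sum_{h,X}\mathbb E\,\Big\|\frac d{d\epsilon}\Big|_{\epsilon=0}P\big(Ue^{\epsilon hX}\big)\Big\|^2 .
\]
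Here $h$ runs over an orthonormal basis of $H^1_0([0,t])$, with norm $\|h'\|_{L^2}$, and $X$ runs over an orthonormal basis of $\mathfrak u(N)$.

\begin{corollary}
For every $t>0$, $\E_N(P)\to\E(P(u))$. If $t\ne4$, then for every $P$,
\[
\limsup_{N\to\infty}\mathbb E\,\big\|P(U)-\mathbb E[P(U)\,|\,U_t]\big\|^2\le\lambda(t)^{-1}\lim_{N\to\infty}\E_N(P).
\]
\end{corollary}

\begin{proof}
We have $\sum_XX^*AX=(\tr A)I$ and $\sum_hh(r)h(r')=\min(r,r')-rr'/t$. So $\E_N(P)$ is a fixed finite combination of expectations of products of two normalized traces. By Proposition \ref{prop:basic}(2), the same combination with $\tau$ in place of $\tr$ is $\E(P(u))$. The traces are bounded and converge in probability \cite{Biane97a}. This proves the first claim.

For any Laurent polynomial $q$, the left side of the inequality is at most
\[
\lim_{N\to\infty}\mathbb E\|P(U)-q(U_t)\|^2=\|P(u)-q(u_t)\|^2 .
\]
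Minimize over $q$ and apply Theorem \ref{thm:main}.
\end{proof}

Thus, although ergodicity fails on every $\U(N)$, a conditional Poincar\'e inequality holds in the limit, with one constant for all polynomial observables, at every time other than $4$.

\end{document}
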